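\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Weyl}{\CC\langle u,\partial\rangle}

\begin{document}

\title{Polynomial forms of elliptic Calogero--Moser operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


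\begin{abstract}
We prove that the elliptic Calogero--Moser operator of any irreducible root system, together with all its Weyl invariant integrals, acquires polynomial coefficients after a change of variables and a gauge transformation. When a certain linear function of the couplings is a non-negative integer, the resulting operators preserve an explicit finite-dimensional space of polynomials. In type $A$ this proves two conjectures of M. Matushko and V. Sokolov. We also classify the polynomial forms whose coordinates generate the field of Weyl invariant elliptic functions. Finally, we show that the rational polynomial model deforms to such a form over the ring $\CC[g_2,g_3]$ if and only if the root system is not of type $E_8$.
\end{abstract}

\maketitle

\section{Introduction}
In the 1970s, M. Olshanetsky and A. Perelomov attached to every root system $R$ the Schr\"odinger operators
\begin{equation}\label{eq:OP}
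H=\Delta-\sum_{\alpha>0}k_\alpha(k_\alpha-1)(\alpha,\alpha)\,v(\alpha(x)),
\end{equation}
where $v(z)$ is $z^{-2}$, $\sin^{-2}z$ or the Weierstrass function $\wp(z)$ (see \cite{OP83}). In the rational and trigonometric cases, one can conjugate $H$ by its ground state and use the basic invariants of the Weyl group $W$ as coordinates. The result is a differential operator with polynomial coefficients, called a polynomial form of $H$ (see \cite{RT95, BTL05}). A. Turbiner observed that the known polynomial forms of integrable Hamiltonians preserve finite-dimensional spaces of polynomials, so that a part of the spectral problem becomes linear algebra (see \cite[\S 3.1]{Sok17}).

In the elliptic case, polynomial forms have been found one root system at a time. Rank one is the algebraic form of the Lam\'e equation (see \cite{Tur89}). The Inozemtsev operator of type $BC_l$, which contains the operators of types $B_l$, $C_l$ and $D_l$ as special cases, was treated in \cite{GGR01, Tak02}. V. Sokolov and A. Turbiner \cite{ST15} found polynomial forms for $A_2$ and $G_2$, and V. Sokolov \cite{Sok15} obtained classification results in two variables. For $A_l$, M. Matushko and V. Sokolov \cite{MS17} proposed an explicit change of variables. They conjectured that it leads to a polynomial form, and that this form is quadratic in the generators of $\mathfrak{gl}_{l+1}$. They verified both conjectures for $l\leq 3$ (see also \cite[Conjectures 3.1 and 3.2]{Sok17}). As far as we know, no polynomial form has been published for $A_l$ with $l\geq 4$, or for $E_6$, $E_7$, $E_8$ and $F_4$.

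In this paper we solve the problem for all root systems and all couplings. The elliptic operator lives on an abelian variety $X$, and $X/W$ is a weighted projective space by E. Looijenga's theorem. The complement of a divisor of degree one is an affine space. We prove that every such affine space carries a polynomial form, not only of $H$ but of every invariant operator commuting with $H$, and we determine an algebra of operators containing all of them (see Theorem \ref{th:existence}). The conjectures of M. Matushko and V. Sokolov are a special case (see Corollary \ref{cor:MS}). We then prove the converse: every polynomial form on $X/W$ comes from one of these affine spaces, and its gauge factor is determined up to the obvious changes (see Theorem \ref{th:classification}). The main point of the converse is an argument with the geodesic flow, which shows that a birational change of coordinates keeping the metric polynomial cannot contract a divisor.

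The existence theorem has several predecessors. P. Etingof and A. Kirillov \cite{EK95} conjugated the non-stationary version of $H$ by a power of the Weyl--Kac denominator to obtain an operator on invariant theta functions. K. Saito \cite{Sai90} and M. Bertola \cite{Ber00} expressed an extension of the flat metric in terms of such functions. The closest work is that of P. Etingof, G. Felder, X. Ma and A. Veselov \cite{EFMV11}, who realized the integrals of $H$ as global sections of a sheaf of spherical Cherednik algebras on $X/W$. The local property of the integrals which we need is implicit in their result. We give a short direct proof of it.

The known polynomial forms depend polynomially on the invariants $g_2$, $g_3$ of the elliptic curve, and can be written so that they become the rational models at $g_2=g_3=0$. Using K. Wirthm\"uller's generators of Jacobi forms \cite{Wir92} and H. Wang's evaluation of their Jacobian \cite{Wan21}, we prove that such a family exists whenever $R\neq E_8$. For $E_8$ our classification shows that it does not exist (see Theorem \ref{th:modular}).

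The paper is organized as follows. In \S\ref{sec:CM} we define polynomial forms and study the integrals near a mirror. In \S\ref{sec:theta} we recall E. Looijenga's theorem and introduce the coordinates and the algebra of operators. We prove the existence theorem in \S\ref{sec:existence} and the classification in \S\ref{sec:classification}. The dependence on the elliptic curve and the case of $E_8$ are treated in \S\ref{sec:E8}.

\section{Elliptic Calogero--Moser operators}\label{sec:CM}
Let $V$ be a complex vector space of dimension $l$ and let $R\subset V^*$ be a reduced irreducible root system with Weyl group $W$ and coroot lattice $Q^\vee$. We normalize the invariant bilinear form so that $(\alpha,\alpha)=2$ for long roots, and we write $\Delta$ for its Laplacian. Fix $\tau$ in the upper half-plane. Let $\wp$ be the Weierstrass function of $\Lambda=\ZZ+\tau\ZZ$. We put
$$
X=V/(Q^\vee+\tau Q^\vee),\qquad Y=X/W,\qquad K=\CC(Y)=\CC(X)^W,
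$$
and we denote by $\pi$ the projection from $X$, or from $V$, to $Y$.

A \emph{mirror} is a prime divisor of $X$ fixed pointwise by a reflection. The reflection in $\alpha$ has fixed locus $\{\alpha(x)\in\Lambda\}$. This is a single mirror if $\alpha(Q^\vee)=\ZZ$. Otherwise $\alpha$ is a long root of $C_l$, where we include $C_1=A_1$ and $C_2=B_2$, and the fixed locus consists of four mirrors on which $\alpha(x)/2$ is a half-period. In both cases a mirror has the form
$$
M=\{x:\alpha_M(x)-c_M\in\Lambda\},\qquad \alpha_M(Q^\vee)=\ZZ,\quad 2c_M\in\Lambda.
$$
The map $\pi:X\to Y$ is ramified of order two along the mirrors and is unramified along all other divisors.

\begin{definition}\label{def:H}
Let $k:M\mapsto k_M$ be a $W$-invariant complex function on the set of mirrors. The elliptic Calogero--Moser operator is
$$
H=\Delta-U,\qquad U=\sum_M k_M(k_M-1)(\alpha_M,\alpha_M)\,\wp(\alpha_M(x)-c_M).
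$$
An \emph{integral} is a $W$-invariant differential operator on $X$ which commutes with $H$ and whose coefficients are rational functions, regular outside the mirrors.
\end{definition}

If $k_M$ depends only on the root, then $H$ is the operator \eqref{eq:OP} with $v=\wp$, because $4\wp(2z)$ is the sum of the four translates of $\wp(z)$ by half-periods. For $R=C_l$ and general $k$ it is the Inozemtsev operator. Every $W$-invariant homogeneous polynomial is the principal symbol of an integral (see \cite{Che95, EFMV11}), but our proofs do not use this fact.

For variables $u=(u_1,\dots,u_l)$ we write $\partial_i=\partial/\partial u_i$, and we denote by $\Weyl$ the algebra of differential operators with polynomial coefficients.

\begin{definition}\label{def:form}
Let $u_1,\dots,u_l$ be generators of the field $K$ over $\CC$, and let $\Psi$ be a nowhere vanishing holomorphic function on a small open ball in $V$. The pair $(u,\Psi)$ is called a \emph{polynomial form} of $H$ if the operator $\Psi^{-1}H\Psi$, written in the coordinates $u$, belongs to $\Weyl$.
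\end{definition}

Let $p$ be a general point of a mirror $M$. We choose orthonormal affine coordinates $(t,y)=(t,y_2,\dots,y_l)$ centered at $p$ in which the reflection is $t\mapsto -t$. Then $(t^2,y)$ are local coordinates on $Y$. Let $\cO$ be the ring of holomorphic germs at $p$ which are even in $t$. With $\kappa=k_M$ we have
$$
H=\partial_t^2-\frac{\kappa(\kappa-1)}{t^2}+\Delta_y+U_0,\qquad U_0\in\cO.
$$

\begin{proposition}\label{prop:local}
Every integral $L$ preserves the space $t^\kappa\cO$.
\end{proposition}

\begin{proof}
For $a\in\CC$ and $h\in\cO$ we have
\begin{equation}\label{eq:indicial}
H(t^ah)\equiv\bigl(a(a-1)-\kappa(\kappa-1)\bigr)t^{a-2}h(0,y) \pmod{t^a\cO}.
\end{equation}
In particular $H$ preserves $t^\kappa\cO$. Since $L$ is even in $t$ and has a pole of finite order, there is a smallest integer $j\geq 0$ with $L(t^\kappa\cO)\subset t^{\kappa-2j}\cO$. Suppose that $j>0$. We choose $f\in t^\kappa\cO$ such that $Lf=t^{\kappa-2j}h$ with $h(0,y)\not\equiv 0$. Then $H(Lf)=L(Hf)$ lies in $t^{\kappa-2j}\cO$, so \eqref{eq:indicial} gives $\kappa-2j=1-\kappa$. This proves the proposition unless $\kappa\in\{\frac32,\frac52,\dots\}$.

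For these remaining values we use the formal adjoint. We expand
$$
L=\sum_{j\geq -N}t^{2j}p_j(t\partial_t),
$$
where the $p_j$ are polynomials whose coefficients are differential operators in $y$. Applying $L$ to the functions $t^{\kappa+2i}h(y)$, we see that $L$ preserves $t^\kappa\cO$ if and only if
\begin{equation}\label{eq:conditions}
p_{-j}(\kappa+2i)=0\quad\text{for all $0\leq i<j$}.
\end{equation}
Since $H^*=H$, the adjoint
$$
L^*=\sum_j t^{2j}p_j^*(-t\partial_t-2j-1)
$$
is again an integral. The operator $H$ is unchanged when $\kappa$ is replaced by $1-\kappa$, and $1-\kappa$ is not an exceptional value. Hence $L^*$ preserves $t^{1-\kappa}\cO$. This means that $p_{-j}^*(\kappa+2(j-1-i))=0$ for all $0\leq i<j$, which is \eqref{eq:conditions}.
\end{proof}

\section{Weyl invariant theta functions}\label{sec:theta}
A theta function of level $m$ is a holomorphic function $f$ on $V$ such that
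$$
f(x+a+\tau b)=\exp\bigl(-\pi i m[\tau(b,b)+2(b,x)]\bigr)f(x),\qquad a,b\in Q^\vee.
$$
The $W$-invariant theta functions form a ring graded by the level, whose projective spectrum is $Y$. We put $m_0=1$ and let $m_1,\dots,m_l$ be the coefficients of the coroot of the highest root in the basis of simple coroots. They are listed in Table \ref{table}.

\begin{theorem}[\cite{Loo76}, see also \cite{BS06}]\label{th:Loo}
The ring of $W$-invariant theta functions is a polynomial ring $\CC[\theta_0,\dots,\theta_l]$, where $\theta_i$ has level $m_i$. In particular $Y\cong\PP(m_0,\dots,m_l)$.
\end{theorem}

Any $l$ of the weights $m_0,\dots,m_l$ are coprime. Therefore $\Cl(Y)=\ZZ$, and a prime divisor of degree $b$ is the divisor of an irreducible invariant theta function of level $b$.

Any non-zero invariant theta function of level one may be taken as $\theta_0$. We fix one, and we denote its divisor on $Y$ by $D$. The \emph{chart} of $\theta_0$ is the affine space $Y\setminus D$ with coordinates
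$$
u_i=\theta_i/\theta_0^{m_i},\qquad 1\leq i\leq l.
$$
We give $u_i$ the degree $m_i$, and for $a\in\CC^l$ we put $|a|=\sum m_ia_i$. The order of vanishing of a rational function along $D$ is minus its degree. We fix a Laurent monomial $s$ in $u$ of degree $-1$. It is a local equation of $D$ at a general point.

For a $W$-orbit $o$ of mirrors, let $B_o\subset Y$ be its image and let $F_o$ be the irreducible invariant theta function defining $B_o$. We denote its level by $b_o$ and put
$$
\delta_o=F_o/\theta_0^{b_o}\in\CC[u].
$$
We allow $B_o=D$, in which case $\delta_o$ is constant. The divisor of $F_o$ on $X$ is $2\sum_{M\in o}M$. The mirror $M$ is the divisor of $\vartheta(\alpha_M(x)-c_M)$, where $\vartheta$ is the odd Jacobi theta function. A comparison of Chern classes gives
\begin{equation}\label{eq:level}
b_o\,(x,x)=2\sum_{M\in o}\alpha_M(x)^2,\qquad\text{and hence}\qquad b_o=\frac2l\sum_{M\in o}(\alpha_M,\alpha_M).
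\end{equation}
Over the chart, the Jacobian $J=\det(\partial u_i/\partial x_j)$ vanishes simply on the mirrors and on no other divisor. Thus
\begin{equation}\label{eq:Jacobian}
J^2=c\prod_o\delta_o,\qquad c\in\CC^\times.
\end{equation}
We define the gauge factor and a complex number $n$ by
\begin{equation}\label{eq:gauge}
\Psi_k=\prod_o\delta_o^{k_o/2},\qquad n=-\frac12\sum_o k_ob_o=-\frac1l\sum_M k_M(\alpha_M,\alpha_M).
\end{equation}

\begin{table}[ht]
\caption{Degrees of the coordinates, and the number $n$ for the operator \eqref{eq:OP} with coupling $k$ on long roots and $k'$ on short roots}\label{table}
\renewcommand\arraystretch{1.2}
\[
\begin{array}{c|c|c}
R & m_1,\dots,m_l & -n\\ \hline
A_l & 1,\dots,1 & (l+1)k\\ \hline
B_l & 1,1,2,\dots,2 & 2(l-1)k+k'\\ \hline
C_l & 1,\dots,1 & 2k+(l-1)k'\\ \hline
D_l & 1,1,1,2,\dots,2 & 2(l-1)k\\ \hline
E_6 & 1,1,2,2,2,3 & 12k\\ \hline
E_7 & 1,2,2,2,3,3,4 & 18k\\ \hline
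E_8 & 2,2,3,3,4,4,5,6 & 30k\\ \hline
F_4 & 1,2,2,3 & 6k+3k'\\ \hline
G_2 & 1,2 & 3k+k'
\end{array}
\]
\end{table}

We next introduce the algebra which will contain the polynomial forms. In the language of \cite{ST15} it is the hidden algebra of the system.

\begin{definition}
Let $\cV_n$ be the span of the formal monomials $u^a$ with $a\in\CC^l$ and $n-|a|\in\ZZ_{\geq0}$. We denote by $\cD_n$ the algebra of all $T\in\Weyl$ which preserve $\cV_n$.
\end{definition}

Let $\cE=\sum m_iu_i\partial_i$ be the Euler operator. For $T\in\Weyl$ we write $T=\sum_dT_d$, where $T_d$ raises the degree by $d$.

\begin{proposition}\label{prop:hidden}
Let $T\in\Weyl$ have order $r$.
\begin{enumerate}
\item The following conditions are equivalent:
\begin{itemize}
\item[(a)] $T\in\cD_n$;
\item[(b)] $T(s^{-n}u^b)\in\cV_n$ for all $b\in\ZZ^l$ with $|b|\leq0$;
\item[(c)] $T_d\in\Weyl\cdot\prod_{j=0}^{d-1}(\cE-n+j)$ for all $d>0$.
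\end{itemize}
If they hold, then $T_d=0$ for $d>r$.
\item If all $m_i$ equal $1$ and $T\in\cD_n$, then $T$ is a polynomial of degree at most $r$ in the operators
\begin{equation}\label{eq:gl}
e_{ij}=u_i\partial_j,\qquad e_{0i}=\partial_i,\qquad e_{00}=n-\cE,\qquad e_{i0}=u_i(n-\cE),
\end{equation}
which define a representation of $\mathfrak{gl}_{l+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The implications (c) $\Rightarrow$ (a) $\Rightarrow$ (b) are immediate. Assume (b). We write
$$
T=\sum_{\gamma\in\ZZ^l}u^{\gamma^+}\partial^{\gamma^-}p_\gamma(u_1\partial_1,\dots,u_l\partial_l),
$$
where $\gamma^\pm$ are the positive and negative parts of $\gamma$ and the $p_\gamma$ are polynomials. Then
$$
Tu^a=\sum_\gamma c_\gamma(a)p_\gamma(a)u^{a+\gamma},
$$
where $c_\gamma(a)$ is a product of factors $a_i-\nu$ with $\nu\in\ZZ$. Let $|\gamma|=d>0$ and $0\leq j<d$. The exponents of the monomials $s^{-n}u^b$ with $|b|=-j$ are Zariski dense in the hyperplane $|a|=n-j$. By (b), the product $c_\gamma p_\gamma$ vanishes on this hyperplane. The factor $c_\gamma$ does not vanish identically there: for $l=1$ it equals $1$, and for $l\geq2$ no coordinate is constant on the hyperplane. Hence $p_\gamma(a)$ is divisible by $|a|-n+j$. This proves (c). The last assertion follows by comparing orders in (c).

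(2) An operator of degree zero and order $\rho$ is a polynomial of degree at most $\rho$ in the $u_i\partial_j$, by induction on $\rho$. If $d\leq0$, then $T_d$ is a sum of terms $S\partial^c$ with $|c|=-d$, where $S$ has degree zero and order at most $r+d$. If $d>0$, then by (c) it is a sum of terms $Su^c\prod_{j=0}^{d-1}(\cE-n+j)$ with $|c|=d$, where $S$ has degree zero and order at most $r-d$. It remains to note that
\[
u^c\prod_{j=0}^{d-1}(\cE-n+j)=(-1)^d\prod_i e_{i0}^{c_i}.\qedhere
\]
\end{proof}

\section{The existence of polynomial forms}\label{sec:existence}
We keep the notation of the previous section.

\begin{theorem}\label{th:existence}
Let $R$, $\tau$ and $k$ be arbitrary, and let $u$ be the coordinates of any chart. For every integral $L$, the operator $\Psi_k^{-1}L\Psi_k$ has polynomial coefficients in $u$ and belongs to $\cD_n$. In particular $(u,\Psi_k)$ is a polynomial form of $H$. If $n\in\ZZ_{\geq0}$, then all these operators preserve the finite-dimensional space
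$$
\cP_n=\{f\in\CC[u]:\deg f\leq n\}.
$$
\end{theorem}

\begin{proof}
The form $d\log\Psi_k$ is rational and $W$-invariant. Hence $P=\Psi_k^{-1}L\Psi_k$ is a $W$-invariant operator with rational coefficients, and in the coordinates $u$ its coefficients lie in $K=\CC(u)$.

Let $Z$ be a prime divisor of $Y$ with local ring $\cO_Z\subset K$. For each $o$, let $\varepsilon_o$ be a local equation of $B_o$ at the generic point of $Z$, and put $\Phi=\prod_o\varepsilon_o^{k_o/2}$. We claim that
\begin{equation}\label{eq:claim}
\Phi^{-1}L\Phi\,(\cO_Z)\subset\cO_Z.
\end{equation}
It suffices to check this on holomorphic germs at a general point of $Z$. If $Z$ is none of the $B_o$, then $\pi$ is a local isomorphism over that point, $\Phi$ is a unit and $L$ is regular. If $Z=B_o$, then $\Phi$ is the product of $t^{k_o}$ and a unit of $\cO$, and the claim is Proposition \ref{prop:local}.

For $Z\neq D$ we may take $\varepsilon_o=\delta_o$, so that $\Phi=\Psi_k$. By \eqref{eq:claim}, the operator $P$ sends every polynomial to a rational function without poles on $\CC^l$. Thus $P$ preserves $\CC[u]$. Applying $P$ to monomials in order of increasing total degree, we find that all its coefficients are polynomials.

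For $Z=D$ we may take $\varepsilon_o=\delta_os^{b_o}$, so that $\Phi=\Psi_ks^{-n}$. If $b\in\ZZ^l$ and $|b|\leq0$, then $u^b\in\cO_D$. By \eqref{eq:claim}, the Laurent polynomial $s^nP(s^{-n}u^b)$ has degree at most zero. This is condition (b) of Proposition \ref{prop:hidden}, so $P\in\cD_n$. Finally, $\cP_n=\cV_n\cap\CC[u]$ when $n\in\ZZ_{\geq0}$.
\end{proof}

We now specialize to $A_l$. We write $x=(y_1,\dots,y_{l+1})$ with $\sum y_i=0$, so that
$$
H=\Delta-k(k-1)\sum_{i\neq j}\wp(y_i-y_j).
$$
The change of variables proposed in \cite{MS17} is defined by the linear system
\begin{equation}\label{eq:MS}
u_1\wp(y_i)+u_2\wp'(y_i)+\dots+u_l\wp^{(l-1)}(y_i)=1,\qquad 1\leq i\leq l.
\end{equation}

\begin{corollary}\label{cor:MS}
Let $J$ be the Jacobian of the transformation \eqref{eq:MS}. For every $l$, the operator $J^{-k}HJ^k$ has polynomial coefficients in $u$. It is a quadratic polynomial in the operators \eqref{eq:gl} with $n=-(l+1)k$. More generally, an integral of order $r$ becomes a polynomial of degree at most $r$ in these operators.
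\end{corollary}

\begin{proof}
By Abel's theorem, $Y$ is the linear system of effective divisors on $\CC/\Lambda$ equivalent to $(l+1)\cdot0$. This is the projectivization of the span of $1,\wp,\dots,\wp^{(l-1)}$. The system \eqref{eq:MS} says that a general divisor $\sum y_i$ corresponds to the function $1-\sum u_j\wp^{(j-1)}$. Hence the $u_j$ are affine coordinates on the complement of a hyperplane in $Y=\PP^l$, which is a chart. By \eqref{eq:Jacobian}, the factor $\Psi_k$ is proportional to $J^k$. We conclude by Theorem \ref{th:existence} and Proposition \ref{prop:hidden} (2).
\end{proof}

\begin{remark}
Put $g^{ij}=(du_i,du_j)$. By \eqref{eq:Jacobian} and the formula for the Laplacian in curvilinear coordinates, we have
$$
\Psi_k^{-1}H\Psi_k=\sum_{i,j}\partial_i\circ g^{ij}\partial_j+\sum_o\Bigl(k_o-\frac12\Bigr)\sum_{i,j}g^{ij}\frac{\partial_i\delta_o}{\delta_o}\,\partial_j+h(u).
$$
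Theorem \ref{th:existence} shows that $\deg g^{ij}\leq m_i+m_j+2$, and that $h$ is a polynomial of degree at most $2$. For $E_8$, the term $h$ is therefore an affine function of only two of the eight coordinates.
\end{remark}

\section{The classification of polynomial forms}\label{sec:classification}
In this section we show that Theorem \ref{th:existence} accounts for all polynomial forms. The first step uses only the principal symbol of $H$.

\begin{proposition}\label{prop:contraction}
Let $u_1,\dots,u_l$ generate $K$, and assume that all $g^{ij}=(du_i,du_j)$ lie in $\CC[u]$. Then the birational map $\varphi:\CC^l\dashrightarrow Y$ inverse to $u$ does not contract any divisor.
\end{proposition}

\begin{proof}
We regard $g=(g^{ij})$ as a holomorphic bilinear form on the cotangent bundle of $\CC^l$. Let $Z\subset\CC^l$ be a prime divisor and let $p$ be a general point of $Z$. We choose a small polydisc $\Omega$ around $p$, with coordinates $(w,y_2,\dots,y_l)$ such that $Z=\{w=0\}$. We may assume that $\varphi$ is holomorphic on $\Omega$, and that it embeds $\Omega\setminus Z$ into the open set over which $\pi$ is unramified. On $\Omega\setminus Z$, every local lift of $\varphi$ to $V$ is a local inverse of $u$, so it identifies $g$ with the constant form. It suffices to prove that $\varphi$ has discrete fibres near $p$. We distinguish three cases.

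\begin{enumerate}
\item[(i)] Suppose that $g(dw,\cdot)$ does not vanish identically on $Z$. We choose a covector $\xi_0$ at $p$ with $g(dw,\xi_0)\neq0$. Consider the flow of the holomorphic Hamiltonian $\frac12g(\xi,\xi)$ on $T^*\Omega$. Let $\gamma(z,\lambda)\in\Omega$ be the base point at complex time $z$ of the trajectory starting at $\lambda$. It is holomorphic for $|z|<\epsilon$ and $\lambda$ near $\lambda_0=(p,\xi_0)$.

The curve $\gamma(z,\lambda_0)$ is transverse to $Z$, so there is a time $z_0$ with $\gamma(z_0,\lambda_0)\notin Z$. Near this point a lift of $\varphi$ takes trajectories to straight lines of constant velocity. Thus there are holomorphic maps $A$ and $B$ with values in $V$ such that
$$
\varphi(\gamma(z,\lambda))=\pi\bigl(A(\lambda)+zB(\lambda)\bigr)
$$
for $(z,\lambda)$ near $(z_0,\lambda_0)$. Both sides are holomorphic for $|z|<\epsilon$, so the equality also holds at $z=0$. Restricting $A$ to a local section of $T^*\Omega$ through $\lambda_0$, we obtain a holomorphic lift $(A_1,\dots,A_l)$ of $\varphi$ on a full neighbourhood of $p$, written in orthonormal coordinates on $V$.

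The matrix $(g(dA_i,dA_j))$ is the identity outside $Z$, and hence also at $p$. The lift is therefore a local isomorphism at $p$. Since $\pi$ has discrete fibres, so does $\varphi$ near $p$.

\item[(ii)] Suppose that $g(dw,dw)=wc$ and $g(dw,dy_j)=wc_j$ with $c$ and $c_j$ holomorphic, and that $c$ does not vanish identically on $Z$. We pass to the double cover $w=t^2$. There $g$ is still holomorphic, since
$$
g(dt,dt)=c/4,\qquad g(dt,dy_j)=tc_j/2.
$$
The argument of (i) applies on the double cover and gives the same conclusion.

\item[(iii)] In the remaining case $g(dw,dw)$ is divisible by $w^2$ and all $g(dw,dy_j)$ are divisible by $w$. Then $\det g$ is divisible by $w^2$. The flat volume of $X$ has density $|\det g|^{-1}$ in our coordinates, up to a constant. Hence $\Omega\setminus Z$ has infinite volume. This is impossible, because it embeds into $X/W$ and $X$ is compact.\qedhere
\end{enumerate}
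\end{proof}

\begin{theorem}\label{th:classification}
A pair $(u,\Psi)$ is a polynomial form of $H$ if and only if the following two conditions hold.
\begin{enumerate}
\item The ring $\CC[u]$ is the coordinate ring of the chart of an invariant theta function $\theta_0$ of level one.
\item With the polynomials $\delta_o$ of this chart, we have
$$
\Psi=e^{f}\prod_o\delta_o^{\kappa_o/2},\qquad f\in\CC[u],\quad \kappa_o\in\{k_o,1-k_o\}.
$$
\end{enumerate}
The function $\theta_0$ is unique up to a scalar.
\end{theorem}

\begin{proof}
The conditions are sufficient by Theorem \ref{th:existence}. Indeed, $H$ is unchanged by $k_o\mapsto1-k_o$, and $\Weyl$ is stable under polynomial automorphisms and under conjugation by $e^f$. Conversely, let $(u,\Psi)$ be a polynomial form.

(1) The $g^{ij}$ are the second order coefficients of $\Psi^{-1}H\Psi$, so they are polynomials. By Proposition \ref{prop:contraction}, the valuation of $K$ attached to any prime divisor of $\CC^l$ is the valuation of a prime divisor of $Y$. Let $D_1,\dots,D_r$ be the finitely many prime divisors of $Y$ which do not arise in this way. Since $Y$ is normal, $\CC[u]$ is the ring of regular functions on $Y\setminus\bigcup D_i$. We have the exact sequence
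$$
\CC[u]^\times/\CC^\times\longrightarrow\bigoplus_{i=1}^r\ZZ D_i\longrightarrow\Cl(Y)\longrightarrow\Cl(\CC^l).
$$
Its outer terms vanish and $\Cl(Y)=\ZZ$. It follows that $r=1$ and that $D_1$ has degree one. This gives the existence and uniqueness of $\theta_0$.

(2) Put $\chi=\Psi/\Psi_k$. The operators $\Psi^{-1}H\Psi$ and $\Psi_k^{-1}H\Psi_k$ both lie in $\Weyl$. Their difference has first order part $2g(d\log\chi,\cdot)$, which is therefore a polynomial vector field. By \eqref{eq:Jacobian}, the closed form $d\log\chi$ is rational, and on the chart it is regular outside the $B_o$.

At a general point of $B_o$, the matrix of $g$ in the coordinates $(t^2,y)$ is $\operatorname{diag}(4t^2,1,\dots,1)$. Thus $d\log\chi$ has at most a logarithmic pole along $B_o$. Its residue $r_o$ is constant because the form is closed. Then $d\log\chi-\sum r_o\,d\log\delta_o$ is a closed polynomial form on $\CC^l$, so it equals $df$ for a polynomial $f$. This gives the required expression with $\kappa_o=k_o+2r_o$, where we put $r_o=0$ if $B_o=D$. Finally, the function $\Psi^{-1}H(\Psi)$ is a polynomial. By \eqref{eq:indicial} this forces $\kappa_o(\kappa_o-1)=k_o(k_o-1)$.
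\end{proof}

\begin{remark}
Up to polynomial automorphisms, the coordinate systems of polynomial forms are thus parametrized by a projective space. Its dimension is the number of $1$'s in the second column of Table \ref{table}. It is a single point exactly when $R=E_8$.
\end{remark}

\section{The dependence on the elliptic curve and the case of \texorpdfstring{$E_8$}{E8}}\label{sec:E8}
In this section $H$ is the operator \eqref{eq:OP} with $v=\wp$, and we let $\tau$ and the couplings vary. The Weierstrass invariants $g_2(\tau)$ and $g_3(\tau)$ are algebraically independent and generate the ring of modular forms on $\SL_2(\ZZ)$. We put
$$
\cS=\CC[g_2,g_3,k][[x]],\qquad \Pi=\prod_{\alpha>0}\alpha(x).
$$
A \emph{universal integral} is a differential operator with coefficients in $\cS[\Pi^{-1}]$ which, for all values of $\tau$ and $k$, is the expansion of an integral at $x=0$. The operator $H$ itself is an example.

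Let $d_1,\dots,d_l$ be the degrees of the basic invariant polynomials of $W$, suitably ordered, and put $d_0=0$. We use the following three known results.
\begin{itemize}
\item[(a)] If $R\neq E_8$, then the $W$-invariant weak Jacobi forms for the lattice $Q^\vee$ form a polynomial ring over $\CC[g_2,g_3]$, with generators $\phi_0,\dots,\phi_l$, where $\phi_i$ has weight $-d_i$ and index $m_i$ (see \cite[Theorem 3.6]{Wir92}). For fixed $\tau$, a Jacobi form of index $m$ is a theta function of level $m$.
\item[(b)] The determinant with columns $(m_i\phi_i,\partial\phi_i/\partial x_1,\dots,\partial\phi_i/\partial x_l)^t$, $0\leq i\leq l$, is a non-zero constant multiple of $\prod_{\alpha>0}\vartheta(\alpha(x))/\eta^3$, where $\eta$ is the Dedekind function (see \cite[\S2 and \S4]{Wan21}).
\item[(c)] Let $\phi$ be a weak Jacobi form of weight $w$ and index $m$, and let $E_2$ be the normalized Eisenstein series of weight $2$. The Taylor coefficients of degree $j$ of
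$$
\widetilde\phi=\exp\bigl(\tfrac{\pi^2}{6}mE_2(\tau)(x,x)\bigr)\phi
$$
are modular forms of weight $w+j$ (see \cite[\S3]{EZ85} for one variable; the proof for several variables is the same).
\end{itemize}

\begin{theorem}\label{th:modular}
\begin{enumerate}
\item Let $R\neq E_8$. There are series $u_1,\dots,u_l\in\CC[g_2,g_3][[x]]$ which, for every $\tau$, are the Taylor series of the coordinates of a chart. For every universal integral $L$, the operator $\Psi_k^{-1}L\Psi_k$ has coefficients in $\CC[g_2,g_3,k][u]$. At $g_2=g_3=0$ the $u_i$ become basic invariant polynomials, and $\Psi_k^{-1}H\Psi_k$ becomes the polynomial form of the rational Calogero--Moser operator.
\item Let $R=E_8$, and let $(u,\Psi)$ be any polynomial form of $H$. The functions $u_1,\dots,u_8$ are all holomorphic at $x=0$ if and only if $g_2(\tau)\neq0$. In particular, no family of polynomial forms as in (1) exists for $E_8$.
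\end{enumerate}
\end{theorem}

\begin{proof}
(1) We first construct the coordinates. For every fixed $\tau$, the determinant in (b) is not identically zero. Hence the $\phi_i(\tau,\cdot)$ are algebraically independent in the graded ring of invariant theta functions. They have the same levels as the generators in Theorem \ref{th:Loo}, so they generate this ring by a comparison of Hilbert series. In particular they have no common zero. By (c), we have $\phi_i(\tau,0)=0$ for $i\geq1$, and $\phi_0(\tau,0)$ is a constant. This constant is therefore non-zero, and we normalize it to be $1$. We define
$$
u_i=\phi_i/\phi_0^{m_i}=\widetilde\phi_i/\widetilde\phi_0^{\,m_i}.
$$
By (c), the series $u_i$ lies in $\CC[g_2,g_3][[x]]$. It is the sum of an invariant polynomial $f_i\in\CC[x]$ of degree $d_i$ and of higher terms whose coefficients lie in the ideal $(g_2,g_3)$. The chart contains the origin, so $\det(\partial u_i/\partial x_j)$ is $\Pi$ times a unit near $x=0$. Since $\deg\Pi=\sum(d_i-1)$, we get $\det(\partial f_i/\partial x_j)\neq0$. Thus the $f_i$ are basic invariants, and
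\begin{equation}\label{eq:formal}
\cS^W=\CC[g_2,g_3,k][[u]].
\end{equation}

We next compute the gauge factor. The Weierstrass function
$$
\sigma(z)=e^{\pi^2E_2z^2/6}\,\vartheta(z)/\vartheta'(0)
$$
lies in $z+z^2\,\CC[g_2,g_3][[z]]$. By \eqref{eq:level} and \eqref{eq:gauge}, up to a factor independent of $x$ we have
$$
\Psi_k=\widetilde\phi_0^{\,n}\prod_{\alpha>0}\sigma(\alpha(x))^{k_\alpha}.
$$
Hence $d\log\Psi_k$ has coefficients in $\cS[\Pi^{-1}]$.

Let $L$ be a universal integral of order $r$ and put $P=\Psi_k^{-1}L\Psi_k$. For $a\in\ZZ_{\geq0}^l$ we have $P(u^a)\in\cS[\Pi^{-1}]$. By Theorem \ref{th:existence} and Proposition \ref{prop:hidden} (1), its specialization at any $\tau$ and $k$ is a polynomial in $u$ of degree at most $|a|+r$. The points $(g_2(\tau),g_3(\tau),k)$ are Zariski dense, and divisibility by a power of $\Pi$ is a linear condition on each homogeneous component of a series. Thus $P(u^a)\in\cS^W$. We expand it by \eqref{eq:formal}. The coefficients of the monomials of degree greater than $|a|+r$ vanish on the same dense set, so they are zero. Therefore $P$ preserves $\CC[g_2,g_3,k][u]$, and its coefficients lie in this ring.

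At $g_2=g_3=0$ we have $u_i=f_i$, $\widetilde\phi_0=1$, $\sigma(z)=z$ and $\wp(z)=z^{-2}$. This gives the last assertion.

(2) For $E_8$, the space of invariant theta functions of level one is spanned by
$$
\theta_0(x)=\sum_{v\in E_8}e^{\pi i\tau(v,v)+2\pi i(v,x)}.
$$
By Theorem \ref{th:classification}, the ring $\CC[u]$ is the coordinate ring of its chart. Each $u_i$ is non-constant, so its polar set on $X$ is exactly $\{\theta_0=0\}$. The value $\theta_0(0)$ is the Eisenstein series of weight $4$, which is a non-zero multiple of $g_2(\tau)$. Hence the polar set contains the origin if and only if $g_2(\tau)=0$. This happens at $\tau=e^{2\pi i/3}$.
\end{proof}

\begin{remark}
For $E_8$ and $k\neq0,1$, the conclusion of Theorem \ref{th:modular} (2) persists if the $u_i\in K$ are only assumed to be algebraically independent, because they then generate $K$ automatically. To see this, note that $\Delta$ has coefficients in $\CC(u)$. Since $\Psi^{-1}H\Psi$ is polynomial, the same holds for the gradient of $\log\Psi$, and hence $U\in\CC(u)$. If $x$ and $x'$ lie in the same general fibre of $u$, then the local branch of $u^{-1}\circ u$ taking $x$ to $x'$ preserves the metric. It is thus an affine isometry, and it preserves the poles of $U$. The lattice $E_8$ is unimodular and has automorphism group $W$, so this isometry lies in $(Q^\vee+\tau Q^\vee)\rtimes W$. Therefore $u$ is birational on $Y$.
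\end{remark}

We close with two questions which our arguments do not answer.
\begin{enumerate}
\item Which further polynomial forms appear if the coordinates $u_i$ are allowed to be multivalued on $Y$?
\item Is there a closed formula, uniform in $R$, for the polynomials $g^{ij}$ in the coordinates of Theorem \ref{th:modular}?
\end{enumerate}

\begin{thebibliography}{EFMV11}

\bibitem[BS06]{BS06} J. Bernstein and O. Schwarzman, \emph{Chevalley's theorem for the complex crystallographic groups}, J. Nonlinear Math. Phys. \textbf{13} (2006), 323--351.

\bibitem[Ber00]{Ber00} M. Bertola, \emph{Frobenius manifold structure on orbit space of Jacobi groups. I}, Differential Geom. Appl. \textbf{13} (2000), 19--41.

\bibitem[BTL05]{BTL05} K. G. Boreskov, A. V. Turbiner and J. C. L\'opez Vieyra, \emph{Solvability of the Hamiltonians related to exceptional root spaces: rational case}, Comm. Math. Phys. \textbf{260} (2005), 17--44.

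\bibitem[Che95]{Che95} I. Cherednik, \emph{Elliptic quantum many-body problem and double affine Knizhnik--Zamolodchikov equation}, Comm. Math. Phys. \textbf{169} (1995), 441--461.

\bibitem[EZ85]{EZ85} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Progr. Math. 55, Birkh\"auser, 1985.

\bibitem[EFMV11]{EFMV11} P. Etingof, G. Felder, X. Ma and A. Veselov, \emph{On elliptic Calogero--Moser systems for complex crystallographic reflection groups}, J. Algebra \textbf{329} (2011), 107--129.

\bibitem[EK95]{EK95} P. Etingof and A. Kirillov, Jr., \emph{On the affine analogue of Jack and Macdonald polynomials}, Duke Math. J. \textbf{78} (1995), 229--256.

\bibitem[GGR01]{GGR01} D. G\'omez-Ullate, A. Gonz\'alez-L\'opez and M. A. Rodr\'iguez, \emph{Exact solutions of an elliptic Calogero--Sutherland model}, Phys. Lett. B \textbf{511} (2001), 112--118.

\bibitem[Loo76]{Loo76} E. Looijenga, \emph{Root systems and elliptic curves}, Invent. Math. \textbf{38} (1976), 17--32.

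\bibitem[MS17]{MS17} M. G. Matushko and V. V. Sokolov, \emph{Polynomial forms for quantum elliptic Calogero--Moser Hamiltonians}, Theoret. and Math. Phys. \textbf{191} (2017), 480--490.

\bibitem[OP83]{OP83} M. A. Olshanetsky and A. M. Perelomov, \emph{Quantum integrable systems related to Lie algebras}, Phys. Rep. \textbf{94} (1983), 313--404.

\bibitem[RT95]{RT95} W. R\"uhl and A. Turbiner, \emph{Exact solvability of the Calogero and Sutherland models}, Modern Phys. Lett. A \textbf{10} (1995), 2213--2222.

\bibitem[Sai90]{Sai90} K. Saito, \emph{Extended affine root systems. II. Flat invariants}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 15--78.

\bibitem[Sok15]{Sok15} V. V. Sokolov, \emph{Algebraic quantum Hamiltonians on the plane}, arXiv:1503.05185.

\bibitem[Sok17]{Sok17} V. V. Sokolov, \emph{Algebraic structures related to integrable differential equations}, arXiv:1711.10613.

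\bibitem[ST15]{ST15} V. V. Sokolov and A. V. Turbiner, \emph{Quasi-exact-solvability of the $A_2/G_2$ elliptic model: algebraic forms, $sl(3)/g^{(2)}$ hidden algebra, and polynomial eigenfunctions}, J. Phys. A \textbf{48} (2015), 155201.

\bibitem[Tak02]{Tak02} K. Takemura, \emph{Quasi-exact solvability of Inozemtsev models}, J. Phys. A \textbf{35} (2002), 8867--8881.

\bibitem[Tur89]{Tur89} A. V. Turbiner, \emph{Lam\'e equation, $sl(2)$ algebra and isospectral deformations}, J. Phys. A \textbf{22} (1989), L1--L3.

\bibitem[Wan21]{Wan21} H. Wang, \emph{Weyl invariant Jacobi forms: a new approach}, Adv. Math. \textbf{384} (2021), 107752; arXiv:2007.16033.

\bibitem[Wir92]{Wir92} K. Wirthm\"uller, \emph{Root systems and Jacobi forms}, Compositio Math. \textbf{82} (1992), 293--354.

\end{thebibliography}

\end{document}
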